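\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pre,notitlepage]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}
\title{Counting the peaks of first-passage distributions on disordered intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many peaks the distribution of first-passage times can have
for nearest-neighbor hopping on the interval $[0,N]$ with two absorbing ends
and disordered rates. Bimodal distributions are known to occur, with one peak
for each exit. We show that two is not the limit. The largest number of peaks
is exactly $\lfloor N/4\rfloor+1$ for arbitrary rates, and
$\lfloor (N+11)/8\rfloor$, for $N>4$, when only the local bias is disordered.
We also find the exact maximum for every starting point. These results hold in
continuous time, and in discrete time if the walk stays put with probability at
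least $1/2$, a threshold that cannot be lowered. Finally, a sum rule limits the
total relative height of all peaks other than the first and the last.
\end{abstract}

\maketitle

The shape of a first-passage distribution carries information that its moments
conceal~\cite{redner}. In particular, separate peaks are usually read as
evidence for separate routes to the target. Bimodal distributions with this
interpretation have been found for biased walks on a ring~\cite{ring} and for
walks on small-world networks~\cite{marris}. For the disordered interval with
two absorbing ends, Holehouse and Redner~\cite{HR} obtained the first-passage
generating function for arbitrary hopping rates. They discovered that some
realizations of the rates give two peaks, and traced these to a fast exit
through one end and a slow exit through the other.

Classical results seem to support this picture. The passage time of a
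birth-death process to a single site is unimodal~\cite{rosler,keilson}, and
much more is known about its form~\cite{yamazato,jedidi}. The exit distribution
from an interval is therefore a sum of two unimodal terms. However, this fact
does not bound the number of peaks of the sum. Recent work bounds how often the
\emph{ratio} of the two terms reverses direction in time~\cite{newton}. For the
sum, Descartes' rule applied to the $N-1$ relaxation modes allows up to
$\lfloor N/2\rfloor$ peaks. To our knowledge, neither a sharper bound nor a
realization with more than two peaks has been given.

Here we find the exact maximum. The upper bound comes from converting sign
changes in time into sign changes in space, where they can be counted by
inspection. This step uses the total positivity of birth-death
chains~\cite{KM59,karlin}. The matching lower bound comes from placing traps on
the two sides of the starting point in nearly identical pairs, so that each
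pair adds one sign change to the slope of the distribution.

\smallskip\emph{Formalism.}
A walker at site $j$, with $1\le j\le N-1$, hops to the right at rate $b_j>0$
and to the left at rate $d_j>0$. Sites $0$ and $N$ are absorbing. Let $L$ be
the tridiagonal matrix on the interior sites with $L_{j,j+1}=b_j$,
$L_{j,j-1}=d_j$ and $L_{jj}=-b_j-d_j$. Write $P=I+L$ and
$w=d_1e_1+b_{N-1}e_{N-1}$, where $e_j$ are the unit vectors. For a walk that
starts at $i$, the backward equation gives the exit-time distribution
\begin{equation}\label{eq:f}
 f(t)=(P^{t-1}w)_i,\qquad \varphi(t)=(e^{tL}w)_i,
\end{equation}
in discrete time ($t\ge1$, with $f(0)=0$) and continuous time, respectively.
The generating function of $f$, which was computed in Ref.~\cite{HR}, is
$[(s-L)^{-1}w]_i$ with $s=z^{-1}-1$. The same expression is the Laplace
transform of $\varphi$.

Let $K$ be the number of peaks, that is, of local maxima. A flat maximum counts
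once, and a maximum at the earliest time also counts. We write $S(\cdot)$ for
the number of sign changes of a sequence or function, with zeros ignored. The
slope of the distribution is $\Delta(t)=f(t+1)-f(t)$ for $t\ge1$, or
$\varphi'(t)$ for $t>0$. Since the distribution decays to zero, the last sign
of the slope is negative, and
\begin{equation}\label{eq:K}
 K=\lfloor S(\text{slope})/2\rfloor+1 .
\end{equation}

We treat two classes of disorder, labeled by $\ell$. In class $\ell=1$ the
rates are arbitrary. In class $\ell=2$ the total rate $b_j+d_j=\gamma$ is the
same at every site, so that only the bias is disordered. The ensembles studied
in Ref.~\cite{HR} are of this second type. Let
\[
 m=\min(i,N-i),\qquad n=\max(i,N-i)
\]
be the distances to the near and far ends. Our main result is the following.

\emph{Let time be continuous, or discrete with $b_j+d_j\le1/2$ for all $j$.
The largest number of peaks over all rates in class $\ell$ is}
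\begin{equation}\label{eq:main}
 M_\ell(m,n)=
 \begin{cases}
  \left\lceil \dfrac{n}{2\ell}\right\rceil, & n-m\le\ell,\\[3mm]
  \left\lceil \dfrac{m}{2\ell}\right\rceil+1, & n-m>\ell,
 \end{cases}
\end{equation}
\emph{with the single exception $M_2(1,3)=2$. The maximum is attained on a
nonempty open set of rates in the class, for every allowed $\gamma$ when
$\ell=2$.}

One observation lets us handle both kinds of time together. From
$e^{tL}=e^{-t}e^{tP}$ we have
\begin{equation}\label{eq:poisson}
 \varphi'(t)=e^{-t}\sum_{k\ge0}\Delta(k+1)\,\frac{t^k}{k!}.
\end{equation}
By Descartes' rule, a power series has no more positive zeros than its
coefficients have sign changes~\cite{PS}. Thus $\varphi$ has no more peaks than
$f$. Moreover, multiplying all rates by a constant does not change the number
of peaks of $\varphi$. It therefore suffices to prove the upper bound in
discrete time and the lower bound in continuous time.

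\smallskip\emph{Upper bound.}
We need two standard properties of birth-death chains, both derived in
Appendix~\ref{app:sign}. First, if $b_j+d_j\le1/2$, then for any vector $v$ and
any number $v_0$,
\begin{multline}\label{eq:sturm}
 S\big(v_0,\,v_1,\,(Pv)_1,\,(P^2v)_1,\dots\big)\\
 \le S(v_0,v_1,v_2,\dots,v_{N-1}).
\end{multline}
In words, the signal at site 1 changes sign in time no more often than the
initial profile changes sign in space. Second, there is a polynomial $Q$ of
degree $i-1$, with positive leading coefficient, such that
\begin{equation}\label{eq:Q}
 e_1^{T}Q(L)=e_i^{T},\qquad Q(L)e_1=c\,e_i,\quad c>0 .
\end{equation}

Equation~\eqref{eq:Q} moves the observation point from site $i$ to site 1.
It gives
\begin{equation}\label{eq:y}
 f(t)=(P^{t-1}y)_1,\qquad y=Q(L)w=\alpha e_i+\tilde y,
\end{equation}
with $\alpha>0$ and $\tilde y=b_{N-1}Q(L)e_{N-1}$. Each power of $L$ extends
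the support of a vector by one site. Hence $\tilde y$ vanishes to the left of
site $N-i$ and is positive at that site.

It is convenient to include the initial rise $\Delta(0)=f(1)\ge0$ and to define
$Z=S(\Delta(0),\Delta(1),\dots)$. The first sign in this sequence is positive
and the last is negative, so $Z=2K-1$. Consequently,
\begin{equation}\label{eq:ZK}
 Z\le k\quad\Longrightarrow\quad K\le\lceil k/2\rceil .
\end{equation}

Reflect the interval, if necessary, so that $i=m$. For $t\ge1$ we have
$\Delta(t)=(P^{t-1}v)_1$, where
\[
 v=\alpha Le_m+L\tilde y .
\]
We put $v_0=\Delta(0)$, which is positive if $m=1$ and zero otherwise. By
Eq.~\eqref{eq:sturm}, $Z\le S(v_0,\dots,v_{N-1})$. The term $Le_m$ has signs
$+,-,+$ at those of the sites $m-1,m,m+1$ that are interior, and $v_0$ supplies
the first sign if $m=1$. The term $L\tilde y$ vanishes to the left of site
$n-1$ and is positive there if $n\ge2$.

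The nonzero entries thus lie on the $n+1$ sites $m-1,\dots,N-1$, so that
$Z\le n$. If $n\ge m+2$, the entries up to site $n-1$ have exactly two sign
changes. Only $m$ sites remain, and so $Z\le m+2$. With Eq.~\eqref{eq:ZK},
these two counts give $K\le M_1(m,n)$.

When only the bias is disordered, $\tilde y$ lives on every second site. This
roughly halves the count, and Appendix~\ref{app:bias} shows that
$K\le M_2(m,n)$.

\smallskip\emph{Realizations with the most peaks.}
We now work in continuous time, with all total rates at most 1, and equal to 1
when $\ell=2$. We temporarily allow some rates to vanish. The walker leaves its
starting site $i=m$ to the left at rate $\theta$ and to the right at rate
$1-\theta$. It then crosses a series of blocks, and never returns to a block
that it has left.

With $\xi=1+s$, a \emph{plain site}, which has outward rate 1, contributes a
factor $1/\xi$ to the Laplace transform. A \emph{trap} of strength $u\in[0,1)$
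occupies $\ell$ sites and contributes
\begin{equation}\label{eq:trap}
 T_u=\frac{1-u}{\xi^\ell-u}.
\end{equation}
For $\ell=1$ the trap is a single site with outward rate $1-u$. For $\ell=2$
its first site has outward rate 1, while its second site has inward rate $u$
and outward rate $1-u$. Then $T_u=\xi^{-2}(1-u+uT_u)$, which gives
Eq.~\eqref{eq:trap}.

If $n\le2$ and $m=1$, or if $n\le\ell$, then $M_\ell=1$ and there is nothing to
prove. For $m=1$ and $n\ge3$, plain sites alone give
\[
 \varphi(t)=e^{-t}\Big[\theta+(1-\theta)\frac{t^{n-1}}{(n-1)!}\Big].
\]
For small $\theta>0$ the slope is negative near $t=0$, positive at $t=1$, and
negative at large $t$. This gives the required two peaks, including the
exceptional case $(m,n)=(1,3)$.

Now let $m\ge2$ and $n>\ell$. Among the $m-1$ sites on the left, place $h$
traps of strengths $a_1,\dots,a_h$. Among the $n-1$ sites on the right, place
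$h$ traps of strengths $c_1,\dots,c_h$ and one deep trap of strength
$1-\epsilon$. All other sites are plain. The largest $h$ that fits is
\begin{equation}\label{eq:h}
 h=\begin{cases}
  \lceil n/\ell\rceil-2,& n-m\le\ell,\\
  \lceil m/\ell\rceil-1,& n-m>\ell .
 \end{cases}
\end{equation}
Set $\theta=\kappa\epsilon$. The Laplace transform of $\varphi/\epsilon$ is
\[
 \frac{\kappa}{\xi^{m-\ell h}}\prod_{k=1}^hT_{a_k}
 +\frac{1-\kappa\epsilon}{\xi^{n-\ell h-\ell}\,(\xi^\ell-1+\epsilon)}
 \prod_{k=1}^hT_{c_k}.
\]
We invert it on a fixed contour that encloses all the poles. This shows that,
as $\epsilon\to0$, $\varphi/\epsilon$ and its derivative converge at each $t$
to a function $g$ and its derivative. Since $m\ge2$, we have $g(0)=0$. The
transform of $g'$ is therefore $s$ times that of $g$:
\begin{equation}\label{eq:gprime}
 \int_0^\infty\! e^{-st}g'(t)\,dt=R(\xi)\,[1-\Psi(\xi)],
\end{equation}
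where
\begin{align}
 R(\xi)&=\frac{\xi-1}{\xi^\ell-1}\;\xi^{-(n-\ell h-\ell)}
         \prod_{k=1}^hT_{c_k},\nonumber\\
 \Psi(\xi)&=C\,\xi^{n-m-\ell}(1-\xi^\ell)
         \prod_{k=1}^h\frac{\xi^\ell-c_k}{\xi^\ell-a_k}.\label{eq:Psi}
\end{align}
The constant $C=\kappa\prod_k(1-a_k)/(1-c_k)$ can be given any positive value
by the choice of $\kappa$.

The pole at $\xi=1$ has canceled. Thus the integral in Eq.~\eqref{eq:gprime}
converges for all $\xi>\xi_*$, where $\xi_*^\ell$ is the largest of $0$, the
$a_k$ and the $c_k$. In this range $R>0$. By Descartes' rule for integrals, a
Laplace transform has no more real zeros in its range of convergence than the
original function has sign changes~\cite{PS}. Hence $g'$ changes sign at least
as often as $1-\Psi$ does on $(\xi_*,1)$.

We build up these sign changes one pair of traps at a time. Start from
$\Psi=C\xi^{n-m-\ell}(1-\xi^\ell)$, with $C$ so large that $\Psi(1/2)>1$. Since
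$\Psi(1)=0$, the function $1-\Psi$ changes sign at least once on $(0,1)$. If
$n-m>\ell$, then also $\Psi(0)=0$, and it changes sign at least twice.

Suppose that, at some stage, $1-\Psi$ alternates in sign at points
$\xi_1<\xi_2<\cdots$ of $(\xi_*,1)$. Choose $x$ with $\xi_*<x<\xi_1$, and
multiply $\Psi$ by a new factor $(\xi^\ell-c)/(\xi^\ell-a)$, where
$\max(a,c)=x^\ell$ and $a\neq c$. If $|a-c|$ is small enough, the signs at the
old points are unchanged. As $\xi\downarrow x$, however, the new $\Psi$ tends
to $0$ if $c>a$ and to $+\infty$ if $a>c$. One of these two choices gives a
point just above $x$ whose sign is opposite to that at $\xi_1$. The new value
of $\xi_*$ is $x$, and we have gained one sign change.

After $h$ steps, Eq.~\eqref{eq:h} gives $S(g')\ge r$, with
\[
 r=\begin{cases}
  h+1=\lceil n/\ell\rceil-1,& n-m\le\ell,\\
  h+2=\lceil m/\ell\rceil+1,& n-m>\ell .
 \end{cases}
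\]
These sign changes amount to strict inequalities at $r+1$ fixed times, so they
also hold for $\varphi'$ when $\epsilon$ is small. At a fixed time,
$\varphi'=(e^{tL}Lw)_i$ is continuous in the rates. The inequalities therefore
persist when the vanishing rates are made slightly positive at fixed total
rate, and under all further small changes. The same applies to the example with
$m=1$. Equation~\eqref{eq:K} now gives $K\ge\lfloor r/2\rfloor+1=M_\ell(m,n)$
on an open set of rates. This completes the proof of Eq.~\eqref{eq:main}.

\smallskip\emph{Application to the disordered interval.}
We first optimize over the starting point. To have at least $k\ge2$ peaks, the
second line of Eq.~\eqref{eq:main} requires $m\ge2\ell(k-2)+1$ and
$n\ge m+\ell+1$. Such a starting point exists exactly when
$N\ge4\ell(k-2)+\ell+3$. The first line requires the longer interval
$N\ge4\ell(k-2)+3\ell+2$. The largest number of peaks on $[0,N]$ is therefore
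\begin{equation}\label{eq:Nlaw}
 K_{\max}=
 \begin{cases}
  \lfloor N/4\rfloor+1, & \text{arbitrary rates},\\[1mm]
  \lfloor (N+11)/8\rfloor, & \text{bias disorder}, \ N\ne4,
 \end{cases}
\end{equation}
while $K_{\max}=2$ in both classes for $N=4$. Three peaks first appear at $N=8$
for arbitrary rates, and at $N=13$ for bias disorder.

The random bimodal example of Ref.~\cite{HR} has $N=10$, with $b_j$ uniform on
$(0,1/3)$ and $d_j=1/3-b_j$. Equation~\eqref{eq:Nlaw} shows that no realization
of that length has a third peak, whatever the starting point. For longer
intervals, the same ensemble produces $K_{\max}$ peaks with positive
probability, because it gives positive weight to every open set of biases. For
$N=100$ this means 13 peaks. Equation~\eqref{eq:main} also shows that the
distance to the \emph{near} end limits the complexity. A walk that starts
within two sites of an end, or within four sites for bias disorder, has at most
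two peaks, however long the interval.

The discrete-time condition $b_j+d_j\le1/2$ cannot be relaxed. Take $N=3$ and
any total rate $\gamma\in(1/2,1)$, with $d_1=2\gamma\epsilon$ and
$b_2=\gamma\epsilon$. For $i=1$, Eq.~\eqref{eq:f} gives
\[
 \lim_{\epsilon\to0}\frac{f(t)}{\gamma\epsilon}
 =\frac32+\frac12(1-2\gamma)^{t-1}.
\]
The limit oscillates forever, so the number of peaks is unbounded even on this
short interval. These are even-odd oscillations, which have no counterpart in
continuous time.

How pronounced can the additional peaks be? Under the assumptions of
Eq.~\eqref{eq:main}, let $H_k$ be the height of the $k^{\rm th}$ peak, and let
$V_k$ be the height of the higher of the two minima next to it.
Appendix~\ref{app:sum} derives the sum rule
\begin{equation}\label{eq:sum}
 \sum_{k=2}^{K-1}\Big(\frac{H_k}{V_k}-1\Big)\le1 .
\end{equation}
An inner peak is thus at most twice as high as the higher adjacent minimum. At
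most $1/\delta$ inner peaks can exceed both adjacent minima by a factor
$1+\delta$, independent of $N$. In this sense the picture of one peak per exit
survives for well-separated peaks.

The peaks produced by paired traps may be extremely shallow, but a third peak
can also be appreciable. Consider one-way hopping in continuous time. Put two
sites of rate 1 on the left. On the right, put $k$ sites of rate $4k/5$, which
act as a delay of $5/4$ for large $k$, followed by two sites of rate $\mu$. Let
the starting site be left quickly, to the left with a probability $\theta$ that
satisfies $(1-\theta)\mu^2/\theta=0.12$. As $k$ and the rate of the starting
site tend to infinity, and then $\mu\to0$,
\[
 \varphi(t)/\theta\;\to\;te^{-t}+0.12\,\max(t-5/4,\,0).
\]
At $t=0$, $1$, $1.25$, $1.6$, $2.6$, $4$, this function equals $0$, $0.368$,
$0.358$, $0.365$, $0.355$, $0.403$, to three decimals. Chains close to this
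limit have at least three peaks, and the one near $t=1.6$ stands about $2\%$
above the higher adjacent minimum. This peak belongs to neither exit. It arises
because the growing flux to the right first outweighs the decline of the flux
to the left, and is then overtaken where that decline is steepest.

\smallskip\emph{Summary.}
We found the exact maximum number of peaks of the first-passage distribution on
a disordered interval, for every length and starting point. It grows as $N/4$
for arbitrary rates and as $N/8$ for bias disorder. The number of peaks
therefore does not count the exits, although the sum rule~\eqref{eq:sum} limits
the height of all but two of them. We have not estimated how likely
realizations with many peaks are, and we do not know whether the constant in
Eq.~\eqref{eq:sum} is optimal. It would also be worthwhile to ask for similar
bounds on the transient multimodality of the occupation
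probability~\cite{ocal}.

\begin{thebibliography}{99}
\bibitem{redner} S. Redner, \emph{A Guide to First-Passage Processes}
(Cambridge University Press, 2001).
\bibitem{ring} S. Sarvaharman and L. Giuggioli, Closed-form solutions to the
dynamics of confined biased lattice random walks in arbitrary dimensions,
Phys. Rev. E \textbf{102}, 062124 (2020).
\bibitem{marris} D. Marris, C. Hens, S. Ghosh, and L. Giuggioli, Predicting
first-passage dynamics in disordered systems exactly: Application to sparse
networks, arXiv:2508.10140.
\bibitem{HR} J. Holehouse and S. Redner, First passage on disordered intervals,
Phys. Rev. E \textbf{109}, L032102 (2024); arXiv:2307.08879.
\bibitem{rosler} U. R\"osler, Unimodality of passage times for one-dimensional
strong Markov processes, Ann. Probab. \textbf{8}, 853 (1980).
\bibitem{keilson} J. Keilson, On the unimodality of passage time densities in
birth-death processes, Stat. Neerl. \textbf{35}, 49 (1981).
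\bibitem{yamazato} M. Yamazato, Characterization of the class of upward first
passage time distributions of birth and death processes and related results,
J. Math. Soc. Japan \textbf{40}, 477 (1988).
\bibitem{jedidi} W. Jedidi and T. Simon, Diffusion hitting times and the
bell-shape, arXiv:1503.08549.
\bibitem{newton} T. Newton and J. A. Vega Coso, Stochastic orders of the exit
pair and the monotone response to resetting, arXiv:2611.01756.
\bibitem{KM59} S. Karlin and J. McGregor, Coincidence properties of birth and
death processes, Pacific J. Math. \textbf{9}, 1109 (1959).
\bibitem{karlin} S. Karlin, Total positivity, absorption probabilities and
applications, Trans. Amer. Math. Soc. \textbf{111}, 33 (1964).
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in
Analysis II} (Springer, 1976), Part V, Chap.~1.
\bibitem{ocal} K. \"Ocal, A. Sukys, A. Kumar, and J. Holehouse, The origins of
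transient bimodality, arXiv:2607.16531.
\bibitem{KM57} S. Karlin and J. L. McGregor, The differential equations of
birth-and-death processes, and the Stieltjes moment problem,
Trans. Amer. Math. Soc. \textbf{85}, 489 (1957).
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Information}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Sign changes and the observation point}\label{app:sign}

Here we derive Eqs.~\eqref{eq:sturm} and \eqref{eq:Q}. Both belong to the
classical theory of birth-death chains~\cite{KM57,KM59,karlin}, and we include
short proofs of the forms that we use.

Deleting an entry of a sequence cannot increase its number of sign changes.
Neither can inserting, between two neighboring entries, a combination of them
with nonnegative coefficients. Hence the same is true of the \emph{elementary
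move} that replaces an entry by a nonnegative combination of itself and one
neighbor.

As a first consequence, suppose that $x(0)=0$ and $x(t+1)=q\,x(t)+\Gamma(t)$,
with $q\ge0$. Every initial segment of $x(1),x(2),\dots$ is obtained from the
corresponding segment of $\Gamma(0),\Gamma(1),\dots$ by elementary moves, made
from left to right. Therefore
\begin{equation}\label{eq:filter}
 S(x)\le S(\Gamma).
\end{equation}
We call the map $\Gamma\mapsto x$ a geometric filter.

Next, let $b_j+d_j\le1/2$, so that $P_{jj}\ge b_j+d_j$. Gaussian elimination of
$P$ has the pivots
\[
 \delta_1=P_{11},\qquad \delta_j=P_{jj}-\frac{d_jb_{j-1}}{\delta_{j-1}} .
\]
We have $\delta_1>b_1$. If $\delta_{j-1}>b_{j-1}$, then
$\delta_j>P_{jj}-d_j\ge b_j$, so all the pivots are positive. Multiplication of
a vector $x$ by $P$ can thus be carried out in two sweeps:
\begin{align*}
 x_j&\to\delta_jx_j+b_jx_{j+1}, && j=1,2,\dots,N-1\quad(\text{with }x_N=0),\\
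 x_j&\to x_j+(d_j/\delta_{j-1})\,x_{j-1}, && j=N-1,N-2,\dots,2 .
\end{align*}
Every step is an elementary move. Now consider the lists
\[
 X_t=\big(v_0,\ v_1,\ (Pv)_1,\dots,(P^{t-1}v)_1\ ;\ P^tv\big),\qquad
 X_0=(v_0\,;v).
\]
To pass from $X_t$ to $X_{t+1}$, we duplicate the first entry of $P^tv$ and
then apply $P$ to the last $N-1$ entries. Hence $S(X_t)\le S(X_0)$ for all $t$,
which proves Eq.~\eqref{eq:sturm}.

For Eq.~\eqref{eq:Q}, define the birth-death polynomials by $Q_0=0$, $Q_1=1$
and
\begin{equation}\label{eq:Qrec}
 b_jQ_{j+1}(s)=(s+b_j+d_j)\,Q_j(s)-d_jQ_{j-1}(s).
\end{equation}
The polynomial $Q_j$ has degree $j-1$ and a positive leading coefficient. The
rows of $L$ obey $b_je_{j+1}^T=e_j^T(L+b_j+d_j)-d_je_{j-1}^T$, with $e_0=0$, so
induction gives $e_1^TQ_j(L)=e_j^T$. Choose weights $\pi_j>0$ with
$\pi_jb_j=\pi_{j+1}d_{j+1}$, and let $\Pi$ be the diagonal matrix of these
weights. Then $\Pi L$ is symmetric, and hence so is $\Pi Q_j(L)$. It follows
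that $\Pi Q_j(L)e_1=Q_j(L)^T\Pi e_1=\pi_1e_j$. Thus $Q=Q_i$ satisfies
Eq.~\eqref{eq:Q}, with $c=\pi_1/\pi_i$.

\section{Upper bound for bias disorder}\label{app:bias}

Let $b_j+d_j=\gamma\le1/2$ at every site. For $m=1$, the bound for arbitrary
rates gives $K=1$ if $n\le2$ and $K\le2$ if $n\ge3$. These are the stated
values of $M_2(1,n)$, so we assume from now on that $m\ge2$. The starting point
$i$ may be either $m$ or $n$.

Write $L=\gamma(J-I)$. The matrix $J$ has zero diagonal and contains the
probabilities $b_j/\gamma$ and $d_j/\gamma$ for the direction of a hop. By
Eq.~\eqref{eq:Qrec}, $Q(L)$ contains only the powers $J^{i-1},J^{i-3},\dots$.
The vector $\tilde y$ of Eq.~\eqref{eq:y} is therefore supported on the
interior sites
\begin{equation}\label{eq:free}
 N-i,\quad N-i+2,\quad N-i+4,\ \dots
\end{equation}
There are $\lceil i/2\rceil$ of them, and we call them the \emph{free} sites.

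The operator $L$ mixes even and odd sites, whereas
$(L+2\gamma)L=\gamma^2(J^2-I)$ does not. We therefore consider
\[
 \Gamma(t)=\Delta(t+1)-(1-2\gamma)\,\Delta(t),\qquad t\ge0 .
\]
Since $\Delta(0)=f(1)=0$ and $1-2\gamma\ge0$, Eq.~\eqref{eq:filter} gives
$Z\le S(\Gamma)$. Furthermore, $\Gamma(0)=f(2)$, and
$\Gamma(t)=\gamma^2(P^{t-1}v)_1$ for $t\ge1$, where now
\[
 v=\alpha(J^2-I)e_i+(J^2-I)\tilde y .
\]
With $v_0=f(2)$, Eq.~\eqref{eq:sturm} yields $Z\le S(v_0,v_1,\dots,v_{N-1})$.

The first term of $v$ is supported on the sites $i-2$, $i$, $i+2$, with signs
$+,-,+$. The middle sign follows from $(J^2)_{ii}<1$, and the last entry is
absent if $i+2>N-1$. The second term is supported on site $N-i-2$, where it is
positive, and on the free sites, where we make no claim about its sign. Site
$i-2$ or site $N-i-2$ equals $0$ only if $m=2$. In that case $v_0=f(2)>0$
supplies the stated positive entry, and otherwise $v_0=0$. There are three
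cases.

\emph{(a) $n\ge m+3$.} Take $i=m$. The sites to the left of $n$ carry a
positive entry at $m-2$, a negative entry at $m$, and positive entries at $m+2$
and $n-2$, both of which lie to the right of $m$. These entries give two sign
changes. Only the $\lceil m/2\rceil$ free sites follow, so
$Z\le\lceil m/2\rceil+2$.

\emph{(b) $n=m$ or $n=m+2$.} Take $i=m$. All nonzero entries lie on the sites
$m-2,m,m+2,\dots$, up to $N-1=m+n-1$. There are $\lceil n/2\rceil+1$ such
sites, so $Z\le\lceil n/2\rceil$.

\emph{(c) $n=m+1$.} Take $i=n$, so that the two terms of $v$ occupy sites of
opposite parity. For $m\ge3$, the six sites $m-2,\dots,m+3$ have the signs
\[
 +,\ +,\ *,\ -,\ *,\ + ,
\]
where $*$ marks a free site. This pattern has exactly two sign changes,
whatever the values at the free sites. There remain $\lceil n/2\rceil-2$ free
sites, so $Z\le\lceil n/2\rceil$. For $m=2$ the whole list is $+,+,*,-,*$, and
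again $Z\le2=\lceil n/2\rceil$.

By Eq.~\eqref{eq:ZK}, case (a) gives $K\le\lceil m/4\rceil+1$, while cases (b)
and (c) give $K\le\lceil n/4\rceil$. Hence $K\le M_2(m,n)$.

\section{Sum rule for the inner peaks}\label{app:sum}

Write $f=f^-+f^+$, where the two terms describe exit at $0$ and at $N$. Each
term is unimodal. This is the classical result of Refs.~\cite{rosler,keilson},
and we verify it in our setting with a factorization of the type used in
Ref.~\cite{yamazato}.

Let $L_>$ be the block of $L$ on the sites to the right of $i$. By Cramer's
rule, the generating function of $f^+$ is
\begin{equation}\label{eq:fact}
 b_{N-1}\big[(s-L)^{-1}\big]_{i,N-1}
 =\big[(s-L)^{-1}\big]_{ii}\;\frac{b_ib_{i+1}\cdots b_{N-1}}{\det(s-L_>)},
 \qquad s=z^{-1}-1 .
\end{equation}
Both $L$ and $L_>$ become symmetric after a diagonal similarity transformation.
For $b_j+d_j\le1/2$, their eigenvalues lie in $[-1,0]$ by Gershgorin's theorem.
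Hence $(P^t)_{ii}$ is a nonnegative combination of $t^{\rm th}$ powers of
numbers in $[0,1]$, and is nonincreasing in $t$.

The first factor in Eq.~\eqref{eq:fact} generates the sequence
$0,1,P_{ii},(P^2)_{ii},\dots$, whose increments therefore change sign at most
once. Each eigenvalue $-\lambda$ of $L_>$ contributes a factor
$1/(s+\lambda)=z/[1-(1-\lambda)z]$, which is a geometric filter. Such filters
commute with taking increments, and they add no sign changes by
Eq.~\eqref{eq:filter}. Thus $f^+$ is unimodal, and so is $f^-$ by reflection.
Equation~\eqref{eq:poisson}, applied to each term, extends this to continuous
time. The rest of the argument is the same for $f$ and $\varphi$.

Call the two terms $A$ and $B$, labeled so that their maxima occur at times
$\tau_A\le\tau_B$. Suppose that $K\ge3$, with peaks at $t_1<\dots<t_K$ and
minima at $\bar t_k\in(t_k,t_{k+1})$. The sum $f$ is nondecreasing up to
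$\tau_A$ and nonincreasing after $\tau_B$. Hence all the minima lie between
$\tau_A$ and $\tau_B$. From $\bar t_1$ to $\bar t_{K-1}$, we then have $f>0$,
with $A$ nonincreasing and $B$ nondecreasing. Let $\rho=B/f\in[0,1]$. For
$2\le k\le K-1$,
\begin{align*}
 H_k=A(t_k)+B(t_k)&\le A(\bar t_{k-1})+B(\bar t_k)\\
 &=[1-\rho(\bar t_{k-1})]\,f(\bar t_{k-1})+\rho(\bar t_k)\,f(\bar t_k)\\
 &\le V_k\,[\,1+\rho(\bar t_k)-\rho(\bar t_{k-1})\,].
\end{align*}
Dividing by $V_k$ and summing over $k$, we obtain
\[
 \sum_{k=2}^{K-1}\Big(\frac{H_k}{V_k}-1\Big)
 \le\rho(\bar t_{K-1})-\rho(\bar t_1)\le1,
\]
which is Eq.~\eqref{eq:sum}.

\end{document}
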